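\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\gen}[1]{k\langle #1\rangle}

\begin{document}

\title[Essential dimension of linear equations]{Essential dimension of linear differential and difference equations}
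\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many arbitrary functions does it take to write down a linear differential
equation with a prescribed Galois group $G$? We answer this question for the
classical groups, and we answer the same question for difference equations.
In both settings the number is $n$ for $\GL_n$, $\SL_n$, $\Sp_n$ and $\OO_n$,
and $2\lfloor n/2\rfloor$ for $\SO_n$. For difference equations we go further.
By specializing the shift to a power of Frobenius, we show that the number of
parameters is at least the ordinary essential dimension of every finite
$p$-subgroup of $G$. This gives the exact value for finite $p$-groups, for
$E_6$, for $\Spin_n$ when $4\nmid n$, and for a family of central quotients of
products of general linear groups.
\end{abstract}

\subjclass[2020]{12H05, 12H10, 14L30, 20G15}
\maketitle

\section{Introduction}\label{s.intro}

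Let $k$ be an algebraically closed base field. It has characteristic zero
unless we say otherwise. Reductive groups are not required to be connected;
in particular, finite groups are reductive.

The essential dimension $\ed(G)$ of an algebraic group $G$ is the least $d$
such that every $G$-torsor over a field containing $k$ descends to a subfield
of transcendence degree at most $d$ over $k$; see \cite{BR}, \cite{Re}. We will
study the version of this number in which the fields carry an operator and the
parameters are arbitrary functions.

Throughout, $\theta$ stands either for a $k$-linear derivation $\delta$ or for
a $k$-algebra endomorphism $\sigma$. A \emph{$\theta$-field} is a field
containing $k$ and equipped with such an operator. Elements $t_1,\dots,t_d$ are
\emph{$\theta$-independent} if the elements $\theta^jt_i$ ($j\geqslant 0$) are
algebraically independent over $k$. The maximal number of $\theta$-independent
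elements of a $\theta$-field $K$ is denoted by $\trdeg^\theta(K)$, and
$\gen{\Sigma}$ is the $\theta$-field generated by a set $\Sigma$.

A \emph{$\theta$-torsor} under $G$ over $K$ is a $G$-torsor
$\Spec(R)\to\Spec(K)$, together with an extension of $\theta$ to $R$ that
commutes with $G$; cf.\ \cite{BHHW}, \cite{TW}. For example, $\theta$-torsors
under $\GL_n$ are linear systems $\theta Y=AY$ (with $A$ invertible if
$\theta=\sigma$), taken up to gauge transformations $Y\mapsto PY$, where
$P\in\GL_n(K)$. The Picard--Vessiot ring of a linear equation with Galois group
$G$ is a $\theta$-torsor under $G$. We say that $R$ \emph{descends} to a
$\theta$-subfield $K_0\subset K$ if $R\simeq R_0\otimes_{K_0}K$ for a
$\theta$-torsor $R_0$ over $K_0$. We define $\ed^\theta(G)$ as the least $d$
such that every $\theta$-torsor under $G$ descends to some $K_0$ with
$\trdeg^\theta(K_0)\leqslant d$.

Generic differential equations with a given Galois group have been constructed
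by many authors, beginning with Goldman \cite{Go}; see also \cite{JL}.
Tsui \cite{Ts} raised the problem of finding the least number of parameters
that such an equation can have, and introduced differential essential dimension
for this purpose. He gave the value $n$ for $\GL_n$ and $\OO_n$, placed the
value for $\SL_n$ between $n-1$ and $n$, and gave a lower bound for $\SO_n$.
Our first theorem settles the problem for the classical groups, together with
its analogue for difference equations. The proof is independent of \cite{Ts};
see Remark~\ref{rem.Ga}.

\begin{thm}\label{thm.classical}
Let $\theta=\delta$ or $\sigma$. Then

\smallskip
(a) $\ed^\theta(\GL_n)=\ed^\theta(\OO_n)=n$ for every $n\geqslant 1$,

\smallskip
(b) $\ed^\theta(\SL_n)=n$ for every $n\geqslant 2$,

\smallskip
(c) $\ed^\theta(\Sp_n)=n$ for every even $n\geqslant 2$,

\smallskip
(d) $\ed^\theta(\SO_n)=2\lfloor n/2\rfloor$ for every $n\geqslant 3$.
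\end{thm}

For $\SL_n$ and $\Sp_n$ the result can be stated in terms of matrices. By the
\emph{general $G$-system} we mean $\theta Y=AY$, where $A$ lies in the Lie
algebra of $G$ (if $\theta=\delta$) or in $G$ (if $\theta=\sigma$), and
$\trdeg^\theta\gen{A}=\dim(G)$.

\begin{cor}\label{cor.general}
Let $G=\SL_n$ or $\Sp_n$, with $n\geqslant 2$. If a gauge transformation in
$\GL_n(\gen{A})$ takes the general $G$-system $\theta Y=AY$ to $\theta Y=BY$,
then $\trdeg^\theta\gen{B}\geqslant n$.
\end{cor}

By the cyclic vector lemma, $n$ parameters suffice for any system of size $n$.
Thus neither the trace-zero condition nor a symplectic form saves a single
parameter. Note that for $\SL_n$ and $\theta=\delta$ one parameter can be
removed after extracting an $n$th root of a Wronskian.

The lower bounds in Theorem~\ref{thm.classical} come from the action of a
torus, and are at most $2\rank(G)$ for connected $G$. For difference equations
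we prove much larger ones. As far as we know, $\ed^\sigma(G)$ has not been
studied before.

\begin{thm}\label{thm.finite}
Let $k$ be algebraically closed of any characteristic, $G$ be a reductive
group, and $H\subset G(k)$ be a finite subgroup. Assume that $\Char(k)>0$, or
that $H$ is a $p$-group for some prime $p$. Then
\[ \ed^\sigma(G)\geqslant\ed(H). \]
If $G=H$, then equality holds.
\end{thm}

Now suppose that $G$ is connected and $C\simeq(\Z/p\Z)^t$ is a central
subgroup. For a character $\chi$ of $C$, let $n(\chi)$ be the largest power of
$p$ that divides the dimension of every representation of $G$ on which $C$ acts
via $\chi$. Let $\ind(G,C)$ be the minimum of $n(\chi_1)+\dots+n(\chi_t)$ over
all bases $\chi_1,\dots,\chi_t$ of the character group $X(C)$. The work of
Brosnan--Reichstein--Vistoli \cite{BRV} and Karpenko--Merkurjev \cite{KM} gives
$\ed(G)\geqslant\ind(G,C)-\dim(G)$; see \cite[Theorem 4.1]{Re}. For difference
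equations the term $\dim(G)$ disappears.

\begin{thm}\label{thm.index}
Let $G$ be a connected reductive group and $C$ be a central elementary abelian
$p$-subgroup. Then $\ed^\sigma(G)\geqslant\ind(G,C)$.
\end{thm}

This bound is often sharp. For one family of examples we need some terminology
of Cernele and Reichstein \cite{CR}. Let $n_1,\dots,n_r>1$ be powers of $p$.
A \emph{code} is a subgroup of $\Z/n_1\Z\times\dots\times\Z/n_r\Z$. The
\emph{weight} $w(y)$ of an element $y$ is defined by letting $p^{w(y)}$ be the
product of the orders of the coordinates of $y$. A \emph{basis} of a code is an
irredundant generating set. There is a basis whose weights, listed in
increasing order, are termwise at most those of any other basis
\cite[Proposition 3.1]{CR}; it is called \emph{minimal}. For
$x=(\epsilon_1,\dots,\epsilon_r)\in\{-1,0,1\}^r$ put
$V_x=V_1^{\epsilon_1}\otimes\dots\otimes V_r^{\epsilon_r}$, where $V_j^{1}$,
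$V_j^{-1}$ and $V_j^0$ are the natural, the dual and the trivial representation
of $\GL_{n_j}$.

\begin{thm}\label{thm.values}
(a) $\ed^\sigma(\Spin_n)=2^{\lfloor (n-1)/2\rfloor}$ if $n\geqslant 3$ is not
divisible by $4$.

\smallskip
(b) $\ed^\sigma(E_6)=27$ for the simply connected group of type $E_6$.

\smallskip
(c) Suppose that the images $y_1,\dots,y_t$ of
$x_1,\dots,x_t\in\{-1,0,1\}^r$ form a minimal basis of a code. Let $G$ be the
image of $\GL_{n_1}\times\dots\times\GL_{n_r}$ in
$\GL(V_{x_1}\oplus\dots\oplus V_{x_t})$. Then
\[ \ed^\sigma(G)=p^{w(y_1)}+\dots+p^{w(y_t)}. \]
\end{thm}

The ordinary essential dimension is smaller by exactly $\dim(G)$ in part (a)
when $n\geqslant 15$ \cite{BRV}, and in part (c) under an additional hypothesis
on the basis \cite[Theorem 1.2]{CR}.

We have not been able to prove the differential analogues of
Theorems~\ref{thm.finite}--\ref{thm.values}. The upper bounds hold for $\delta$
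as well, but our proof of the lower bounds is specific to $\sigma$. We also do
not know whether $\ed^\sigma(G)=\ed(G)$ for every finite group $G$ in
characteristic zero.

The paper is organized as follows. In Section~\ref{s.covariants} we bound
$\ed^\theta(G)$ from above and reduce lower bounds to a question about
submodules of a $\theta$-field. Section~\ref{s.initial} treats this question by
means of initial forms. Theorem~\ref{thm.classical} and
Corollary~\ref{cor.general} are proved in Section~\ref{s.classical},
Theorem~\ref{thm.finite} in Section~\ref{s.frobenius}, and
Theorems~\ref{thm.index} and~\ref{thm.values} in Section~\ref{s.index}.

\section{Essential dimension and covariants}\label{s.covariants}

In this section $G$ is reductive, and $\Char(k)$ is arbitrary if
$\theta=\sigma$. We will use two standard facts; see \cite[Chapter II]{Ko} and
\cite[Chapter 4]{Le}. First, any set $\Sigma$ contains
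$\trdeg^\theta\gen{\Sigma}$ elements that are $\theta$-independent. Second, an
extension of $\theta$-fields of finite transcendence degree does not change
$\trdeg^\theta$.

If $V$ is a representation of $G$ with coordinates $x_1,\dots,x_n$, we write
$\gen{V}$ for the field of rational functions in the independent variables
$\theta^jx_i$. The group $G$ acts on it, commuting with $\theta$. By a
\emph{submodule} of $\gen{V}$ we always mean a finite-dimensional $G$-stable
$k$-subspace on which $G$ acts algebraically.

Our upper bound is an equivariant form of the cyclic vector lemma.

\begin{prop}\label{prop.upper}
Let $f\colon V\dashrightarrow W$ be a $G$-equivariant rational map of
representations. Assume that $W$ is faithful and is spanned by the closure $X$
of the image of $f$. Then $\ed^\theta(G)\leqslant\dim(X)$. In particular,
$\ed^\theta(G)\leqslant\dim(V)$ for every faithful representation $V$.
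\end{prop}

\begin{proof}
Put $d=\dim(X)$ and $N=\dim(W)$. Let $E=\Spec(R)$ be a $\theta$-torsor over
$K$. We may assume that $K$ contains a $\theta$-independent element $t$, since
otherwise $\trdeg^\theta(K)=0$. The twist $M=(V\otimes R)^G$ is a $K$-vector
space with $M\otimes_KR=V\otimes R$, and $\theta$ acts on it.

We claim that the points $(v,\theta v,\dots,\theta^{N-1}v)$, where $v\in M$,
are Zariski dense in $M^N$. Choose a basis of $M$, and let $c_i\in K$ be the
coordinates of $v$. The coordinates of $v,\dots,\theta^{N-1}v$ are obtained
from the elements $\theta^jc_i$ ($j<N$) by a fixed invertible $K$-linear map.
So it suffices to show that the points $(c,\theta c,\dots,\theta^{N-1}c)$ are
dense in $K^N$. This is already true as $c$ ranges over the $k$-span of
$1,t,\dots,t^{N-1}$, because the matrix $(\theta^jt^l)_{0\leqslant j,l<N}$ is
invertible. Indeed, its determinant is a Vandermonde determinant if
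$\theta=\sigma$, and a non-zero multiple of a power of $\delta t$ if
$\theta=\delta$.

The formula
\[ (x,\theta x,\dots,\theta^{N-1}x)\longmapsto
\bigl(f(x),\theta f(x),\dots,\theta^{N-1}f(x)\bigr) \]
defines an equivariant rational map $V^N\dashrightarrow W^N$. Its determinant
is not identically zero. For $\sigma$ this holds because $X$ spans $W$. For
$\delta$ the determinant is the Wronskian of $N$ linearly independent elements
of $\gen{V}$, a field whose constants are $k$. Let $\Omega\subset V^N$ be a
$G$-stable dense open subset on which $f(x)$ and this map are defined and the
determinant does not vanish. By the claim, there is a $v\in M$ such that
$(v,\dots,\theta^{N-1}v)$ lies in the twist of $\Omega$ by $E$. Put $w=f(v)$
and
\[ Z=(w,\theta w,\dots,\theta^{N-1}w)\in\GL_N(R). \]

The matrix $Z$ is a $G$-equivariant morphism $E\to\GL_N$, where $G$ acts on
$\GL_N$ by left multiplication. Since $G$ is reductive,
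$\GL_N\to G\backslash\GL_N$ is a torsor with affine base. Let $h_1,\dots,h_s$
generate $k[\GL_N]^G$. The elements $h_i(Z)$ and the entries of
$B=Z^{-1}\theta(Z)$ lie in $R^G=K$. Let $K_0$ be the $\theta$-field they
generate, and let $\Spec(R_0)$ be the fiber of $\GL_N$ over the $K_0$-point
$(h_i(Z))$ of $G\backslash\GL_N$. A morphism of torsors is an isomorphism, so
$R=R_0\otimes_{K_0}K$ and $R_0=K_0[Z,\det(Z)^{-1}]$. This subring is
$\theta$-stable because $\theta(Z)=ZB$. Thus $R$ descends to $K_0$.

It remains to show that $\trdeg^\theta(K_0)\leqslant d$. Let $\pi$ be the map
from $R$ to its residue field at a minimal prime. If $\theta=\delta$, this
prime is $\delta$-stable, so $\pi$ commutes with $\delta$. Let $F_r$ be the
field generated over $k$ by the coordinates of $\pi(\theta^jw)$ for
$j\leqslant r$. Then $\trdeg(F_r)\leqslant d(r+1)$. For $\sigma$ this holds
because every $\pi(\sigma^jw)$ is a point of $X$. For $\delta$ it holds because
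$\trdeg(F_0)\leqslant d$, and $F_r$ is generated over $F_0$ by the first $r$
derivatives of a transcendence basis of $F_0$. If $u$ is one of the generators
of $K_0$ and $j\leqslant r$, then $\pi(\theta^ju)\in F_{r+N}$. Hence, if $K_0$
contained $d+1$ elements that are $\theta$-independent, there would be a
constant $c$ such that $(d+1)(r+1)\leqslant d(r+c)$ for all $r$. This is
impossible.
\end{proof}

All of our lower bounds start from the following proposition.

\begin{prop}\label{prop.lower}
Let $V$ be a faithful representation of $G$. Then $\gen{V}$ has a submodule $W$
on which $G(k)$ acts faithfully and such that
$\trdeg^\theta\gen{W}\leqslant\ed^\theta(G)$.
\end{prop}

\begin{proof}
Put $L=\gen{V}$ and $K=L^G$. Let $x$ be the column of coordinates of $V$, let
$n=\dim(V)$, and define $Z=(x,\theta x,\dots,\theta^{n-1}x)$ and
$b=Z^{-1}\theta^nx$. The vectors $\theta^jb$ and $\theta^{n+j}x$ determine each
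other over the field generated by $x,\dots,\theta^{n+j-1}x$. Therefore the
entries of $Z$ and of the $\theta^jb$ ($j\geqslant 0$) are algebraically
independent and generate $L$. The group $G$ fixes $b$ and acts on $Z$ by left
multiplication. Hence $R=K[Z,\det(Z)^{-1}]\subset L$ is the base change of the
generic fiber of $\GL_n\to G\backslash\GL_n$. It is $\theta$-stable, because
$Z^{-1}\theta(Z)$ has entries in $K$. So $R$ is a $\theta$-torsor over $K$.

Suppose that $R$ descends to $R_0$ over $K_0$, where
$\trdeg^\theta(K_0)\leqslant\ed^\theta(G)$. Then $R_0\subset L$. Let
$W\subset R_0$ be a submodule that generates $R_0$ as a $K_0$-algebra. Then
$G(k)$ acts faithfully on $W$. Moreover, $\gen{W}$ lies in the fraction field
of $R_0$, which has finite transcendence degree over $K_0$.
\end{proof}

\begin{rem}\label{rem.Ga}
For groups that are not reductive, the number of parameters can be much smaller
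than one might expect. Let $\G_a^n$ act on $\gen{y_1,\dots,y_n}$ by
translations, with $\theta=\delta$. Then $R=K[y_1,\dots,y_n]$ is a
$\delta$-torsor over $K=\gen{\delta y_1,\dots,\delta y_n}$. Put
\[ t=\delta y_1,\qquad D=(\delta t)^{-1}\delta,\qquad
z=y_1+ty_2+\dots+t^{n-1}y_n. \]
Then $D^jz\in\sum_i(D^jt^{i-1})y_i+K$. Hence $z,Dz,\dots,D^{n-1}z$ generate $R$
over $K$, and $D^nz\in K$. It follows that $R$ descends to $\gen{t,D^nz}$, so
two parameters suffice for every $n$.

This contradicts the value $n$ stated for $\G_a^n$ in the arXiv version of
\cite[Corollary 3.6]{Ts}. The lower bounds in \cite{Ts} all rest on one
induction, which assumes that the first $n-1$ descended generators lie in the
field generated by the first $n-1$ original ones. For this reason we prove the
cases of $\GL_n$ and $\OO_n$ along with the others.
\end{rem}

\section{Initial forms}\label{s.initial}

The method of this section adapts the multihomogenization of covariants due to
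Kraft, L\"otscher and Schwarz \cite{KLS}.

Let a torus $S$ act linearly on $V$. This grades the polynomial ring
$k[\theta^jx_i]$ by the character group $X(S)$. Fix a total order on $X(S)$
that is compatible with addition. For a non-zero polynomial $f$, let $\ini(f)$
be its homogeneous component of highest degree, and let $\deg(f)$ be that
degree. Extend $\ini$ and $\deg$ to $\gen{V}^*$ by setting
$\ini(f/g)=\ini(f)/\ini(g)$ and $\deg(f/g)=\deg(f)-\deg(g)$. Then $\ini(f)$ is
the unique $S$-eigenvector such that $f-\ini(f)$ is zero or has degree less
than $\deg(f)$. The map $\ini$ commutes with every linear automorphism of $V$
that commutes with $S$. The operator $\theta$ commutes with $S$ and does not
raise degrees. Consequently,
\begin{equation}\label{e.in}
\ini(\theta f)=\theta\ini(f)\quad\text{whenever }\theta\ini(f)\neq 0.
\end{equation}

\begin{lem}\label{lem.in}
If $\ini(f_1),\dots,\ini(f_m)$ are $\theta$-independent, then so are
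$f_1,\dots,f_m$.
\end{lem}

\begin{proof}
By \eqref{e.in}, the elements $\theta^jf_i$ have algebraically independent
initial forms $\theta^j\ini(f_i)$. Let $P$ be a non-zero polynomial in the
$\theta^jf_i$. The terms of $P$ of highest degree have a non-zero sum when
evaluated on these initial forms. So $P$ does not vanish.
\end{proof}

\begin{lem}\label{lem.eigen}
Let a torus $D$ act linearly on $V$, and let $f_1,\dots,f_m\in\gen{V}^*$ be
eigenvectors of $D$ whose characters are linearly independent over $\Z$. Then
$f_1,\dots,f_m$ are $\theta$-independent.
\end{lem}

\begin{proof}
Choose coordinates $x_1,\dots,x_n$ in which $D$ is diagonal.

Suppose first that $\theta=\delta$. Take initial forms with respect to the full
diagonal torus $S=\G_m^n$. This does not change the characters of $D$. By
Lemma~\ref{lem.in} we may therefore assume that $f_j$ is an $S$-eigenvector,
with character $a_j\in\Z^n$. The vectors $a_j$ are linearly independent, since
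their restrictions to $D$ are. The field of $S$-invariants is
$\gen{\lambda_1,\dots,\lambda_n}$, where the elements
$\lambda_i=\delta x_i/x_i$ are $\delta$-independent. Thus $f_j=x^{a_j}g_j$ with
$g_j\in\gen{\lambda_1,\dots,\lambda_n}$, and
\[ h_j:=\frac{\delta f_j}{f_j}
=a_{j1}\lambda_1+\dots+a_{jn}\lambda_n+\frac{\delta g_j}{g_j}. \]
Now take initial forms in $\gen{\lambda_1,\dots,\lambda_n}$ with respect to the
total degree. The last term is zero or has degree $\leqslant 0$, so
$\ini(h_j)=\sum_ia_{ji}\lambda_i$. These linear forms are $\delta$-independent.
By Lemma~\ref{lem.in}, so are the $h_j$. Hence
$\trdeg^\delta\gen{f_1,\dots,f_m}=m$.

Now suppose that $\theta=\sigma$. Order the variables $\sigma^lx_i$
lexicographically by $(l,i)$, and order monomials lexicographically. This order
is preserved by $\sigma$. The leading Laurent monomial of $f_j$ has the form
$x^{a_j}$ with $a_j=a_j(\sigma)\in\Z[\sigma]^n$, and the character of $f_j$ is
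the restriction of $a_j(1)\in\Z^n$ to $D$. Thus the vectors $a_j(1)$ are
linearly independent, and so the $a_j$ are linearly independent over
$\Z[\sigma]$. The elements $\sigma^lf_j$ therefore have multiplicatively
independent leading monomials. Hence they are algebraically independent.
\end{proof}

\begin{prop}\label{prop.rank}
Let $V$ be a faithful representation of a reductive group $H$, and let
$W\subset\gen{V}$ be a faithful submodule. Then

\smallskip
(a) $\trdeg^\theta\gen{W}\geqslant\rank(H)$.

\smallskip
(b) If the center of $H$ is finite and contains $A\simeq(\Z/p\Z)^s$, then
$\trdeg^\theta\gen{W}\geqslant\rank(H)+s$.
\end{prop}

\begin{proof}
Let $T$ be a maximal torus of $H$. Part (a) follows from Lemma~\ref{lem.eigen},
applied to $T$.

To prove (b), decompose $V$ into the eigenspaces of $A$. Let $S$ be the torus
of all linear maps that act by a scalar on each eigenspace. It commutes with
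$H$ and contains $A$. We take initial forms with respect to $S$.

Write $W=W_1\oplus\dots\oplus W_m$, where the $W_i$ are irreducible
$H$-modules. The elements of $W_i$ of less than maximal degree, together with
$0$, form a proper submodule. So all non-zero elements of $W_i$ have the same
degree $d_i$. It follows that $\ini$ is linear on $W_i$, and maps $W_i$
isomorphically onto a submodule $W_i'$ on which $S$ acts via $d_i$. The sum
$W'=W_1'+\dots+W_m'$ is stable under $H\times S$, and $H$ acts faithfully on it.

Since $A$ acts faithfully on $W'$, the restrictions of the $d_i$ generate
$X(A)$. Hence the $d_i$ generate a subgroup of $X(S)$ of rank at least $s$.
That is, the image $S'$ of $S$ in $\GL(W')$ has dimension at least $s$. Inside
$\GL(W')$, the intersection $T\cap S'$ lies in the center of $H$, so it is
finite. Thus the image of $T\times S$ in $\GL(W')$ has dimension at least
$\rank(H)+s$. Lemma~\ref{lem.eigen}, applied to $D=T\times S$, gives
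$\trdeg^\theta\gen{W'}\geqslant\rank(H)+s$.

Finally, $\gen{W'}$ is generated by initial forms of elements of $W$. So
$\trdeg^\theta\gen{W}\geqslant\trdeg^\theta\gen{W'}$ by Lemma~\ref{lem.in}.
\end{proof}

\section{Proof of Theorem~\ref{thm.classical}}\label{s.classical}

Proposition~\ref{prop.upper}, applied to the natural representation, gives
$\ed^\theta(G)\leqslant n$ in every case. Suppose that $G=\SO(V,q)$ and
$n=\dim(V)$ is odd. Then $G$ acts faithfully on the symmetric square of $V$.
The map $v\mapsto v^2/q(v)$ is equivariant, and its image has dimension $n-1$
and spans the symmetric square. So $\ed^\theta(G)\leqslant n-1$ in this case.

For the lower bounds, let $V$ be any faithful representation of $G$ and
$W\subset\gen{V}$ be any faithful submodule. By Proposition~\ref{prop.lower} it
suffices to show that $\trdeg^\theta\gen{W}$ is at least the asserted value.
For $G=\GL_n$ this is Proposition~\ref{prop.rank}(a). In the other cases we
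apply Proposition~\ref{prop.rank}(b) to the subgroup $H\subset G$ given below.
\[
\begin{array}{l|l|c|c}
G & H & \rank(H) & s\\ \hline
\OO_n & \mu_2^n & 0 & n\\
\SL_n & \SL_n & n-1 & 1\\
\Sp_{2m} & \SL_2^m & m & m\\
\SO_{2m+1} & \OO_2^m & m & m\\
\SO_{2m}\ (m\geqslant 2) & \OO_2^m\cap\SO_{2m} & m & m
\end{array}
\]
In the second row $A=\mu_p$, where $p$ is a prime dividing $n$. In the last
three rows $A=\mu_2^m$ consists of the scalars $\pm1$ in the $m$ blocks. In the
fourth row $H$ is embedded by $g\mapsto\operatorname{diag}(g,\det g)$. In the
last two rows the center of $H$ is finite because each factor of the maximal
torus $\SO_2^m$ is inverted by some element of $H$. In every row, $\rank(H)+s$
is the asserted value. \qed

\begin{proof}[Proof of Corollary~\ref{cor.general}]
Let $G$ act by right multiplication on the space $V$ of $n\times n$ matrices,
and let $X$ be the matrix of coordinates. There is an equivariant rational map
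$\rho\colon V\dashrightarrow G$ that restricts to the identity on $G$. For
$\SL_n$ we divide the first row by the determinant. For $\Sp_n$ we apply the
symplectic Gram--Schmidt process to the rows.

Put $Y=\rho(X)$ and $A=\theta(Y)Y^{-1}$. Since $\rho$ is dominant,
$\trdeg^\theta\gen{Y}=\dim(G)$. The field $\gen{Y}=\gen{A}(Y)$ has finite
transcendence degree over $\gen{A}$. So $\theta Y=AY$ is the general
$G$-system. Note that $G$ fixes $\gen{A}$.

Suppose that $P\in\GL_n(\gen{A})$ takes this system to the one with matrix $B$.
Then $Y_0=PY$ satisfies $\theta Y_0=BY_0$, and $g\in G$ takes $Y_0$ to $Y_0g$.
Hence the entries of $Y_0$ span a faithful submodule $W\subset\gen{V}$. We
showed above that $\trdeg^\theta\gen{W}\geqslant n$. Since
$\gen{W}=\gen{B}(Y_0)$ has finite transcendence degree over $\gen{B}$, the
corollary follows.
\end{proof}

\section{Proof of Theorem~\ref{thm.finite}}\label{s.frobenius}

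In this section $\theta=\sigma$ and $\Char(k)$ is arbitrary. Let $V$ be a
faithful representation of a finite group $H$. Recall that $\ed(H)$ is the
least transcendence degree of an $H$-stable subfield of $k(V)$ that contains
$k$ and on which $H$ acts faithfully; see \cite{BR}, \cite{Re}. We write
$\ed_F(H)$ when the base field is $F$. We will use the theorem of Karpenko and
Merkurjev \cite[Theorem 4.1]{KM}: if $H$ is a $p$-group and $F$ is
algebraically closed of characteristic $\neq p$, then $\ed_F(H)$ is the least
dimension of a faithful representation of $H$ over $F$. This dimension is the
same for all such $F$.

That a generic endomorphism can be modeled by a high power of Frobenius is a
familiar principle in difference algebra; see \cite{Hr}. We need only an
elementary instance of it.

\begin{prop}\label{prop.frobenius}
Let $W\subset\gen{V}$ be a submodule on which $H$ acts faithfully, and let
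$p\neq\Char(k)$ be a prime. Then there is a finite field $\F$ of characteristic
$\neq p$ such that
\[ \ed_{\overline{\F}}(H)\leqslant\trdeg^\sigma\gen{W}. \]
If $\Char(k)>0$, then $\F$ has the same characteristic as $k$.
\end{prop}

\begin{proof}
Put $d=\trdeg^\sigma\gen{W}$. Choose a basis $y_1,\dots,y_N$ of $W$, and write
$y_i=u_i/u$, where $u_i$ and $u$ are polynomials in the variables
$\sigma^jx_l$. For each set $I\subset\{1,\dots,N\}$ of size $d+1$, choose a
non-zero polynomial $P_I$ such that
\begin{equation}\label{e.relation}
P_I(\sigma^jy_i\;:\;i\in I,\ j\geqslant 0)=0.
\end{equation}
For each $h\neq 1$ in $H$, choose $i$ with $hy_i\neq y_i$, and put
$e_h=(hu_i)u-u_i(hu)\neq 0$.

Let $\Lambda\subset k$ be a finitely generated subring that contains $1/p$, the
coefficients of $u$, the $u_i$ and the $P_I$, and the matrix entries of $H$ on
$V$ and on $W$. We also require that each of the polynomials $u$, $P_I$ and
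$e_h$ has a coefficient that is invertible in $\Lambda$. Let $\F=\F_q$ be the
residue field of a maximal ideal of $\Lambda$. We reduce all of the above to
$\F$, keeping the notation. The polynomials $u$, $P_I$ and $e_h$ remain
non-zero. The relations \eqref{e.relation} and the linear equations that
describe the action of $H$ on the $y_i$ remain valid.

Let $Q$ be a power of $q$ that exceeds the degrees of $u$, the $P_I$ and the
$e_h$. Consider the $\F$-algebra homomorphism
\[ \psi\colon\F[\sigma^jx_l]\to\F[x_1,\dots,x_n],\qquad
\sigma^jx_l\mapsto x_l^{Q^j}. \]
Since $c^Q=c$ for all $c\in\F$, the map $\psi$ is $H$-equivariant and satisfies
\begin{equation}\label{e.frob}
\psi(\sigma f)=\psi(f)^Q.
\end{equation}
By the uniqueness of expansions in base $Q$, it sends distinct monomials of
degree less than $Q$ to distinct monomials. In particular, $\psi(u)\neq 0$ and
$\psi(e_h)\neq 0$. We extend $\psi$ to the ring of fractions whose denominators
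are not in $\ker(\psi)$. This ring is stable under $\sigma$ and $H$, and it
contains the $y_i$.

Put $z_i=\psi(y_i)$. The field $\overline{\F}(z_1,\dots,z_N)$ is $H$-stable,
and $H$ acts faithfully on it because $\psi(e_h)\neq 0$ for all $h\neq 1$. In
particular, $H$ acts faithfully on the reduction of $V$. By \eqref{e.relation}
and \eqref{e.frob},
\[ P_I(z_i^{Q^j}\;:\;i\in I,\ j\geqslant 0)=0. \]
Since $\deg(P_I)<Q$, this is a non-trivial algebraic relation among the
elements $z_i$ with $i\in I$. Thus any $d+1$ of the $z_i$ are algebraically
dependent, and $\overline{\F}(z_1,\dots,z_N)$ has transcendence degree at most
$d$.
\end{proof}

We can now prove Theorem~\ref{thm.finite}. Let $V$ be a faithful representation
of $G$, and let $W$ be as in Proposition~\ref{prop.lower}. Then $H$ acts
faithfully on $V$ and on $W$. Proposition~\ref{prop.frobenius} gives
$\ed_{\overline{\F}}(H)\leqslant\ed^\sigma(G)$. If $\Char(k)>0$, then
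$\overline{\F}$ embeds in $k$, and $\ed_k(H)\leqslant\ed_{\overline{\F}}(H)$ by
extension of scalars. If $\Char(k)=0$ and $H$ is a $p$-group, we take
$\Char(\F)\neq p$. Then $\ed_k(H)=\ed_{\overline{\F}}(H)$ by the
Karpenko--Merkurjev theorem. In both cases $\ed(H)\leqslant\ed^\sigma(G)$.

Suppose that $G=H$. Choose an $H$-stable subfield of $k(V)$ of transcendence
degree $\ed(H)$ on which $H$ acts faithfully. It is generated by a
finite-dimensional $H$-stable subspace $U$, and $H$ acts faithfully on $U$. The
inclusion $U\subset k(V)$ defines an equivariant rational map
$V\dashrightarrow U^*$. Its image has dimension $\ed(H)$ and spans $U^*$. So
$\ed^\sigma(H)\leqslant\ed(H)$ by Proposition~\ref{prop.upper}. \qed

\section{Proof of Theorems~\ref{thm.index} and~\ref{thm.values}}\label{s.index}

\begin{proof}[Proof of Theorem~\ref{thm.index}]
By Theorem~\ref{thm.finite} and the Karpenko--Merkurjev theorem, it suffices to
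find a finite $p$-subgroup $H\subset G$ whose faithful representations all have
dimension at least $\ind(G,C)$.

Let $T$ be a maximal torus of $G$, with Weyl group $\mathcal{W}$. Then
$C\subset T[p]$. Choose $m$ so that $p^m$ does not divide $|\mathcal{W}|$. By
\cite[Lemme 5.11]{BS}, the normalizer of $T$ has a finite subgroup that maps
onto $\mathcal{W}$. Let $H$ be a Sylow $p$-subgroup of the product of this
subgroup with $T[p^m]$. Then $H$ contains $T[p^m]$, and its image $P$ in
$\mathcal{W}$ is a Sylow $p$-subgroup.

We claim that if $\rho$ is an irreducible representation of $H$ on which $C$
acts via $\chi$, then $n(\chi)$ divides $\dim(\rho)$. By Clifford's theorem,
the characters of $T[p^m]$ that occur in $\rho$ form a single $P$-orbit in
$X(T)/p^mX(T)$, and they occur with equal multiplicities. Let
$\lambda_0\in X(T)$ represent one of them, and let $P_0\subset P$ be the
stabilizer of its class. Then $[P:P_0]$ divides $\dim(\rho)$. We have
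$g\lambda_0-\lambda_0\in p^mX(T)$ for $g\in P_0$, and $|P_0|$ divides
$p^{m-1}$. Therefore
\[ \lambda:=\frac{1}{|P_0|}\sum_{g\in P_0}g\lambda_0\in\lambda_0+pX(T). \]
Thus $\lambda$ is fixed by $P_0$ and restricts to $\chi$ on $C$. The sum of the
weights in the orbit $\mathcal{W}\lambda$, taken in the group ring of $X(T)$,
is the character of a virtual representation of $G$. We may take its
constituents to be representations on which $C$ acts via $\chi$. Hence
$n(\chi)$ divides $|\mathcal{W}\lambda|$, which divides $[\mathcal{W}:P_0]$.
The $p$-part of the last number is $[P:P_0]$. This proves the claim.

A faithful representation of $H$ has irreducible constituents whose characters
on $C$ form a basis of $X(C)$. By the claim, its dimension is at least
$\ind(G,C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.values}]
In each case $G$ has a faithful representation of the stated dimension. In (a)
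it is the spin representation if $n$ is odd, and a half-spin representation if
$n\equiv 2\pmod 4$. In (b) it is the minuscule representation. In (c) it is
$V_{x_1}\oplus\dots\oplus V_{x_t}$, since $\dim(V_{x_i})=p^{w(y_i)}$. So the
upper bounds follow from Proposition~\ref{prop.upper}. For the lower bounds we
apply Theorem~\ref{thm.index}.

\smallskip
(a) Let $C$ be the kernel of $\Spin_n\to\SO_n$, and let $\chi$ be its
non-trivial character. All coordinates of a weight that restricts to $\chi$ lie
in $\frac12+\Z$, so they are non-zero. The sign changes in the Weyl group
therefore act freely on these weights. They form a group of order
$2^{\lfloor(n-1)/2\rfloor}$, so this number divides $n(\chi)$.

\smallskip
(b) Let $C=\mu_3$ be the center. Every representation on which $C$ acts via a
non-trivial character has dimension divisible by $27$; see \cite{Me}.

\smallskip
(c) We follow the index computation in \cite[Section 4]{CR}. Let $\mathcal{C}$
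be the code with basis $y_1,\dots,y_t$, and put
$\Lambda=\Z x_1+\dots+\Z x_t\subset\Z^r$. Write $\overline{x}\in\mathcal{C}$
for the image of $x\in\Lambda$. By Nakayama's lemma,
$\mathcal{C}/p\mathcal{C}$ has dimension $t$. So $\Lambda$ has rank $t$, and
$\Lambda/p\Lambda\to\mathcal{C}/p\mathcal{C}$ is an isomorphism. The scalar
matrices $\G_m^r$ map onto a central torus of $G$ with character group
$\Lambda$. Let $C$ be the $p$-torsion subgroup of this torus, so that
$X(C)=\Lambda/p\Lambda$.

The group $\GL_{n_j}$ contains the Heisenberg group of order $n_j^3$, with
center $\mu_{n_j}$. An irreducible representation of this Heisenberg group
whose central character has order $e$ has dimension $e$. By restricting to the
product of these $r$ groups, we see that a representation of $G$ on which
$\G_m^r$ acts via $x\in\Lambda$ has dimension divisible by
$p^{w(\overline{x})}$. Hence every class $\chi\in\Lambda/p\Lambda$ has a
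representative $x$ with $n(\chi)\geqslant p^{w(\overline{x})}$, namely one for
which $w(\overline{x})$ is least.

Given a basis $\chi_1,\dots,\chi_t$ of $X(C)$, choose such representatives
$x_1',\dots,x_t'$. By Nakayama's lemma, their images form a basis of
$\mathcal{C}$. Since the basis $y_1,\dots,y_t$ is minimal,
\[ \sum_{i=1}^tn(\chi_i)\geqslant\sum_{i=1}^tp^{w(\overline{x_i'})}
\geqslant\sum_{i=1}^tp^{w(y_i)}. \]
Thus $\ind(G,C)\geqslant p^{w(y_1)}+\dots+p^{w(y_t)}$, as required.
\end{proof}

\end{document}
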